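\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence of Evans' variational approximation]{Convergence of Evans' variational approximation\\ in dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimizers of Evans' functionals $\int e^{kH(x,Dw)}\,\mathrm dx$ converge uniformly as $k\to+\infty$, for every smooth Tonelli Hamiltonian on a closed manifold of dimension at most three. In these dimensions, this answers a question of Tran and Yu. We characterize the limit by a comparison principle, obtained by looking for an Aubry set inside the level sets of the difference of two limits. The same result holds for $p$--harmonic maps into the circle as $p\to+\infty$. We also show that, in every dimension $n\geqslant4$, convergence can fail for Tonelli Hamiltonians of class $C^{n-2,\alpha}$ with $\alpha<1$.
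\end{abstract}
\maketitle

\section*{Introduction}

We are concerned with the functionals
\begin{equation}\label{evans}
I_k[w]=\int_M e^{kH(x,Dw)}\dd x,
\end{equation}
where $M$ is a closed connected manifold of dimension $n$ and $H$ is a smooth Tonelli Hamiltonian on $T^*M$. For each $k$ there is exactly one minimizer $u_k$ with zero mean. Evans \cite{Ev} introduced these minimizers, on the torus, as an approximation scheme for weak KAM theory. They converge along subsequences as $k\to+\infty$. Every limit is a subsolution of the critical equation $H(x,Du)=c$ and a viscosity solution of the Aronsson equation. These two properties do not identify the limit: for $H(x,p)=p^2+\sin^2x$ on $\R/2\pi\mathbb Z$, they are shared by $0$, $\sin x$ and $-\sin x$, see \cite{TY}.

Our aim is to decide whether the whole family $(u_k)$ converges. This is Open Problem 1 in the recent paper of Tran and Yu \cite{TY}. We prove that it does whenever $n\leqslant3$, with no assumption on the dynamics of $H$, see Theorem \ref{teo convergence}. The limit is the only function $u$, up to additive constants, with the following property: for every Lipschitz function $\varphi$, the largest energy of $u$ on a level set of $u-\varphi$ does not exceed the largest energy of $\varphi$ on that set. We call such functions \emph{balanced}.

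Selection problems of this kind have had both outcomes. The vanishing discount approximation always converges \cite{DFIZ}, while the vanishing viscosity approximation may diverge, even for mechanical Hamiltonians \cite{LTY}. For Evans' scheme, the case $n=1$ reduces to an ordinary differential equation, see \cite{Yu,GISY}. In higher dimension, Yu \cite{Yu} conjectured that every limit detects the Aubry set. The work closest to ours is \cite{TY}, where this conjecture is proved when the Mather quotient has zero one--dimensional Hausdorff measure, hence for $n\leqslant3$ by a theorem of Fathi, Figalli and Rifford \cite{FFR}. As observed in \cite{TY}, this does not determine the limit. Indeed the Aubry set only accounts for the top energy $c$, whereas the limit also depends on the lower energies. Finite--dimensional relatives of our result are the convergence of P\'olya's algorithm \cite{De} and the uniqueness of max--balanced weights on a graph \cite{SS}.

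Our method comes from the approach to the Aubry set that Davini and Zavidovique \cite{DZ} developed for weakly coupled systems, following the scalar theory of Fathi and Siconolfi \cite{FS}. There the Aubry set is built from maximal subsolutions and recognized as the obstruction to strict subsolutions. Comparison is proved by forcing the maximum of the difference of two functions onto this set, where subsolutions are rigid. We apply this scheme to the level sets of the difference $z=u-v$ of two balanced functions. Each level $\{z=t\}$ has its own critical value $\lambda(t)$. If $\lambda$ does not grow too fast away from $t$, a maximal subsolution would lower the energy of $u$ unless the level contains a calibrated curve, see Theorem \ref{teo Aubry}. Near such a curve $z$ is flat to second order, see Theorem \ref{teo rigid}. It remains to show that the set of values of $z$ is negligible.

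For a single energy, this last step is the Sard--type theorem of \cite{Ma03,FFR}. Here the energy varies with the level, and $\lambda$ is merely upper semicontinuous, so that quadratic flatness is available only at certain levels and below certain scales. We get around this by a volume count. A local maximum of $\lambda$ of width $\delta$ produces a tube of radius $\sqrt\delta$ on which $z$ varies by less than $\delta$. In dimension three, there is room for these tubes only if their axes approach a periodic orbit. Uncountably many such orbits give rise to a neutral variation, which widens the tubes beyond the available volume.

We close with two examples. The first is the convergence of $p$--harmonic maps into the circle. The second shows that no theorem valid in all dimensions can hold under a fixed finite smoothness assumption: for $n\geqslant4$ and $\alpha\in(0,1)$ there is a Tonelli Hamiltonian of class $C^{n-2,\alpha}$ on $\T^n$ for which $(u_k)$ diverges, see Theorem \ref{teo divergence}. The case of $C^\infty$ Hamiltonians in dimension $n\geqslant4$ is not decided here.

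Section \ref{sez prelim} contains the notation and the known results we rely on. Balanced functions are introduced in Section \ref{sez balanced}. In Section \ref{sez Aubry} we study the Aubry set of a level, and in Section \ref{sez comparison} we prove comparison and convergence. The examples are in Section \ref{sez examples}. Two elementary lemmas are proved in Appendix \ref{appendix}.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sez prelim}

\subsection{Notations}
We regard $M$ as a smooth submanifold of some $\R^N$ and denote by $\pi$ the nearest point projection onto $M$, which is smooth near $M$. We fix a smooth positive probability density $\mathrm dx$ on $M$ and write $\vol$ for the associated measure. The outer Lebesgue measure of a set $E\subset\R$ is denoted by $|E|$.

Except in Section \ref{sez divergence}, $H:T^*M\to\R$ is of class $C^\infty$ and \emph{Tonelli}, that is, superlinear in $p$ and with $D^2_{pp}H$ positive definite. Its Lagrangian is $L$. An \emph{extremal} is a solution $\gamma$ of the Euler--Lagrange equation, and its \emph{energy} is the constant $L_v(\gamma,\dot\gamma)\cdot\dot\gamma-L(\gamma,\dot\gamma)$. We set
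\[
V(x)=\min_pH(x,p)=-L(x,0).
\]
This function is smooth. The energy of an extremal $\gamma$ is at least $V(\gamma(s))$, with equality exactly when $\dot\gamma(s)=0$.

\subsection{Subsolutions and action}
The \emph{local energy} of a Lipschitz function $f:M\to\R$ is
\[
S_f(x)=\lim_{r\to0}\ \esssup_{|y-x|<r}H\big(y,Df(y)\big).
\]
It is bounded and upper semicontinuous, and $H(x,Df(x))\leqslant S_f(x)$ for a.e.\ $x$. For $\mu\in\R$, the action of an absolutely continuous curve $\gamma:[a,b]\to M$ is
\[
\LL_\mu(\gamma)=\int_a^b\big(L(\gamma,\dot\gamma)+\mu\big)\dd s.
\]
The following facts are classical, see \cite{Fa}.

\begin{prop}\label{prop domination}
Let $\mu\in\R$.
\begin{itemize}
\item[(i)] If $f$ is Lipschitz and $S_f\leqslant\mu$ on the image of $\gamma:[a,b]\to M$, then
\begin{equation}\label{domination}
f(\gamma(b))-f(\gamma(a))\leqslant\LL_\mu(\gamma).
\end{equation}
\item[(ii)] If a real function $f$ on an open set $U$ satisfies \eqref{domination} for all curves in $U$, then $f$ is locally Lipschitz and $H(x,Df)\leqslant\mu$ a.e.\ in $U$.
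\item[(iii)] A sequence of curves on $[a,b]$ with bounded action has a subsequence converging uniformly to an absolutely continuous curve, and the action is lower semicontinuous along it.
\end{itemize}
\end{prop}

We will vary both a curve and its time parametrization. A \emph{variation} of a Lipschitz curve $\gamma$ is a pair $Y=(\eta,\theta)$, where $\eta$ is a $C^1$ function with values in $\R^N$, $\theta$ is a continuous real function, and both have compact support in the interior of the domain of $\gamma$. We set $\|Y\|=\|\eta\|_{C^1}+\|\theta\|_\infty$. We call $Y$ \emph{admissible} if $|\theta|\leqslant1/2$ and $\|\eta\|_\infty$ is smaller than the radius of a fixed tubular neighborhood of $M$. In this case $\gamma^Y$ denotes the curve $\xi=\pi(\gamma+\eta)$, travelled with time element $(1+\theta(s))\dd s$. The resulting change of action is
\[
\Delta_\mu(\gamma,Y)=\int\Big\{(1+\theta)\Big(L\Big(\xi,\frac{\dot\xi}{1+\theta}\Big)+\mu\Big)-L(\gamma,\dot\gamma)-\mu\Big\}\dd s.
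\]
Its first order term vanishes for all $Y$ if and only if $\gamma$ is an extremal of energy $\mu$. For such a curve,
\begin{equation}\label{taylor}
\Delta_\mu(\gamma,Y)=Q_\gamma(Y)+O(\|Y\|^3),
\end{equation}
where $Q_\gamma(Y)$ is the integral of a quadratic form in $(\eta,\dot\eta,\theta)$ whose coefficients are smooth functions of $(\gamma,\dot\gamma)$. The remainder is uniform when $\mu$ and the length of the support of $Y$ stay bounded.

The same formulas apply to periodic variations of a periodic extremal, with integrals taken over one period. We then write $Q^{\rm per}_\gamma$. Changing the parameter from $s$ to $s+\eps a(s)$, with $a$ periodic, preserves the action and its critical points. Hence $(a\dot\gamma,\dot a)$ lies in the kernel of $Q^{\rm per}_\gamma$, and
\begin{equation}\label{tangential}
Q^{\rm per}_\gamma(a\dot\gamma,\theta)=Q^{\rm per}_\gamma(0,\theta-\dot a)
=\frac12\int L_{vv}(\gamma,\dot\gamma)[\dot\gamma,\dot\gamma]\,(\theta-\dot a)^2\dd s.
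\end{equation}

\subsection{Two lemmas of Sard type}
The first lemma is due to Ferry \cite{Fe}, and the second to Morse and Norton \cite{No}. Both are stated, in more general form, in \cite{FFR}.

\begin{lemma}\label{lemma Ferry}
Let $E\subset\R^m$ with $m\leqslant2$, and let $f:E\to\R$ satisfy $|f(x)-f(y)|\leqslant K|x-y|^2$ on $E$. Then $|f(E)|=0$.
\end{lemma}

\begin{lemma}\label{lemma Morse}
Let $A\subset M$ and let $\ell\geqslant1$ be an integer. There are countably many $C^1$ embedded compact discs $B_i$ of dimension at most $n$, and sets $A_i\subset B_i$ with union $A$, with the following property. For each smooth function $f$ vanishing on $A$ there are constants $K_i$ such that $|f(y)|\leqslant K_i|x-y|^\ell$ for all $x\in A_i$ and $y\in B_i$.
\end{lemma}

\section{Balanced functions}\label{sez balanced}

We treat two schemes at once. Let $G=\Phi\circ H$, where either $\Phi(s)=e^s$, or $\Phi(s)=s$ and $H\geqslant0$. For real $k>n$, let $u_k$ be the minimizer with zero mean of
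\begin{equation}\label{functional}
I_k[w]=\int_MG(x,Dw)^k\dd x,\qquad w\in W^{1,1}(M).
\end{equation}
It exists by the direct method and is unique by strict convexity. A minimizer among Lipschitz functions, as considered in \cite{TY}, solves the Euler--Lagrange equation and so coincides with $u_k$ by convexity.

\begin{definition}\label{def balanced}
A Lipschitz function $u:M\to\R$ is \emph{balanced} if
\[
\max_{\{u-\varphi=t\}}S_u\leqslant\max_{\{u-\varphi=t\}}S_\varphi
\]
for every Lipschitz function $\varphi:M\to\R$ and every value $t$ of $u-\varphi$.
\end{definition}

Taking for $\varphi$ a critical subsolution shows that balanced functions are critical subsolutions. The next proof uses the band truncation of Tran and Yu \cite{TY}.

\begin{prop}\label{prop balanced}
The family $(u_k)_{k\geqslant n+1}$ is relatively compact in $C(M)$. Each of its limit points as $k\to+\infty$ is balanced.
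\end{prop}

\begin{proof}
From $I_k[u_k]\leqslant I_k[0]$ and H\"older's inequality we get
\[
\|G(\cdot,Du_k)\|_{L^m}\leqslant\max_MG(\cdot,0)\qquad\text{for }1\leqslant m\leqslant k.
\]
Since $G$ is superlinear, $\|Du_k\|_{L^m}$ is bounded independently of $m$ and $k\geqslant m$. This gives compactness. It also shows that a limit $u$ of a subsequence is Lipschitz, and that the convergence holds weakly in every $W^{1,m}$.

Let $\varphi$ and $t$ be as in Definition \ref{def balanced}, and let $\mu>\max_{\{u-\varphi=t\}}S_\varphi$. By upper semicontinuity there is $\eps>0$ such that $S_\varphi<\mu$ on $\{|u-\varphi-t|\leqslant2\eps\}$. For large $k$ in the subsequence, this set contains $E_k=\{|u_k-\varphi-t|<\eps\}$, which in turn contains $O=\{|u-\varphi-t|<\eps/2\}$.

Let $T$ be the projection of $\R$ onto $[t-\eps,t+\eps]$. The function $u_k-T(u_k-\varphi)$ has differential $D\varphi$ a.e.\ in $E_k$ and $Du_k$ a.e.\ outside $E_k$. By minimality of $u_k$,
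\[
\int_OG(x,Du_k)^k\dd x\leqslant\int_{E_k}G(x,D\varphi)^k\dd x\leqslant\Phi(\mu)^k.
\]
Thus $\|G(\cdot,Du_k)\|_{L^m(O)}\leqslant\Phi(\mu)$ for $m\leqslant k$. We let $k\to+\infty$, using the convexity of $G$, and then $m\to+\infty$. We find $H(x,Du)\leqslant\mu$ a.e.\ in $O$, hence $S_u\leqslant\mu$ on $\{u-\varphi=t\}$.
\end{proof}

\section{The Aubry set of a level}\label{sez Aubry}

In this section and the next, $u$ and $v$ are two balanced functions, $z=u-v$, and $J$ is the compact interval $z(M)$. Testing each of $u$ and $v$ against the other, we see that
\[
\lambda(t):=\max_{\{z=t\}}S_u=\max_{\{z=t\}}S_v\qquad\text{for every }t\in J.
\]
The function $\lambda$ is bounded and upper semicontinuous. By definition,
\begin{equation}\label{energy bound}
S_u\leqslant\lambda\circ z\quad\text{and}\quad S_v\leqslant\lambda\circ z\qquad\text{on }M.
\end{equation}

\begin{definition}
A Lipschitz curve $\gamma$ with values in $\{z=t\}$, defined on a nondegenerate interval, is \emph{$t$--calibrated} if
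\[
v(\gamma(b))-v(\gamma(a))=\LL_{\lambda(t)}\big(\gamma|_{[a,b]}\big)\qquad\text{whenever }a<b.
\]
The \emph{Aubry set of the level $t$} is the union $\A_t$ of the images of these curves.
\end{definition}

Since $z$ is constant along $\gamma$, the same equality holds with $u$ in place of $v$. We will work at levels $t$ for which there are $C\geqslant0$ and $\delta>0$ such that
\begin{equation}\label{cone}
\lambda(s)\leqslant\lambda(t)+C|s-t|\qquad\text{for all }s\in J\text{ with }|s-t|\leqslant\delta.
\end{equation}
When \eqref{cone} holds with $C=0$, we say that $t$ is a \emph{peak of width $\delta$}.

We first show that, in the absence of calibrated curves, one could build a strict subsolution near the level.

\begin{theorem}\label{teo Aubry}
Assume \eqref{cone}, and let $\tau>0$ satisfy $4C\tau<1$. Then there is a $t$--calibrated curve defined on $[0,\tau]$. In particular $\A_t\neq\varnothing$.
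\end{theorem}

\begin{proof}
Fix $h\in(0,\delta]$ and set
\[
U=\{|z-t|<h\},\qquad\mu=\lambda(t)+Ch,\qquad\eps=\frac h{4\tau}.
\]
Then $S_v\leqslant\mu$ in $U$ and $\mu-\eps<\lambda(t)$. For a curve $\gamma:[a,b]\to U$, put
\[
e(\gamma)=\LL_\mu(\gamma)-v(\gamma(b))+v(\gamma(a)).
\]
This quantity is nonnegative and additive under concatenation. We claim that some curve in $U$ of duration $\tau$ has $e(\gamma)\leqslant\eps\tau=h/4$.

Suppose not. For $x\in U$, define
\[
g(x)=\sup\big\{\eps(b-a)-e(\gamma)\ :\ a\leqslant b,\ \gamma:[a,b]\to U,\ \gamma(b)=x\big\}.
\]
Cutting $\gamma$ into pieces of duration $\tau$ and a shorter remainder, we get $0\leqslant g\leqslant h/4$. By concatenation, every curve $\gamma:[a,b]\to U$ satisfies
\[
g(\gamma(b))\geqslant g(\gamma(a))+\eps(b-a)-e(\gamma).
\]
This means that $v-g$ satisfies \eqref{domination} with $\mu-\eps$ in place of $\mu$. By Proposition \ref{prop domination}, $v-g$ is locally Lipschitz and $H(x,D(v-g))\leqslant\mu-\eps$ a.e.\ in $U$. In fact, it is the maximal such function lying below $v$.

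Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[t-h/2,t+h/2]$ and compactly supported in $(t-h,t+h)$. Then $\varphi=v-\chi(z)g$ is Lipschitz on $M$. Choose $x_0$ with $z(x_0)=t$ and $S_u(x_0)=\lambda(t)$. The level set of $u-\varphi=z+\chi(z)g$ through $x_0$ lies in $\{|z-t|\leqslant h/4\}$. On this set $S_\varphi\leqslant\mu-\eps<S_u(x_0)$, which is impossible because $u$ is balanced. The claim is proved.

Now let $h\to0$. The curves given by the claim have bounded action. A subsequence therefore converges to an absolutely continuous curve $\gamma:[0,\tau]\to\{z=t\}$ with
\[
\LL_{\lambda(t)}(\gamma)\leqslant v(\gamma(\tau))-v(\gamma(0)).
\]
The opposite inequality holds on every subinterval, by \eqref{domination} and \eqref{energy bound}. So equality holds on every subinterval. Since $v$ is Lipschitz and $L$ is superlinear, $\dot\gamma$ is bounded.
\end{proof}

The next result expresses the rigidity of $z$ near $\A_t$.

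\begin{theorem}\label{teo rigid}
Assume \eqref{cone}. Let $\gamma$ be a $t$--calibrated curve, defined on an interval of length $\tau$ with $4C\tau<1$, or on any interval if $C=0$. Then:
\begin{itemize}
\item[(i)] $\gamma$ is an extremal of energy $\lambda(t)$, and $Q_\gamma\geqslant0$;
\item[(ii)] if $Y$ is admissible and $\Delta_{\lambda(t)}(\gamma,rY)<\delta/2$ for all $r\in[0,1]$, then
\[
|z-t|\leqslant2\Delta_{\lambda(t)}(\gamma,Y)<\delta\qquad\text{along }\gamma^Y.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y$ be admissible and supported in $[a,b]$. Denote by $\xi$ the part of $\gamma^Y$ going from $\gamma(a)$ to $\gamma(b)$, and by $\sigma$ its duration, so that $C\sigma\leqslant1/2$. Let $m(Y)$ be the maximum of $|z-t|$ along $\xi$. We show that
\begin{equation}\label{key}
m(Y)\leqslant\delta\quad\Longrightarrow\quad m(Y)\leqslant2\Delta_{\lambda(t)}(\gamma,Y).
\end{equation}
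Write $m=m(Y)$. Up to exchanging $u$ and $v$ in the computation below, we may suppose that $z(y)=t+m$ at some point $y$ of $\xi$. By \eqref{energy bound} and \eqref{cone}, both $S_u$ and $S_v$ are at most $\lambda(t)+Cm$ along $\xi$. We apply \eqref{domination} to $u$ before $y$ and to $v$ after $y$, and obtain
\[
u(y)-u(\gamma(a))+v(\gamma(b))-v(y)\leqslant\LL_{\lambda(t)}(\xi)+Cm\sigma.
\]
The left--hand side equals $m+v(\gamma(b))-v(\gamma(a))=m+\LL_{\lambda(t)}(\gamma|_{[a,b]})$. This gives \eqref{key}.

For small $Y$ the premise of \eqref{key} holds, so $\Delta_{\lambda(t)}(\gamma,Y)\geqslant0$. This implies (i). Under the assumption of (ii), the continuous function $r\mapsto m(rY)$ vanishes at $0$ and, by \eqref{key}, never takes the value $\delta$ on $[0,1]$. Hence $m(Y)<\delta$, and \eqref{key} applies.
\end{proof}

\begin{cor}\label{cor peak}
There is $c_0>0$ with the following property. If $t$ is a peak of width $\delta\leqslant1$, there is a $t$--calibrated extremal $\gamma:\R\to M$ of energy $\lambda(t)$, and
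\[
|z(y)-t|<\delta\qquad\text{whenever }y\in M\text{ and }\operatorname{dist}(y,\gamma(\R))\leqslant c_0\sqrt\delta.
\]
\end{cor}

\begin{proof}
Theorems \ref{teo Aubry} and \ref{teo rigid} give calibrated extremals of energy $\lambda(t)$ on arbitrarily long intervals. We center these intervals at $0$ and pass to a limit to obtain $\gamma$. Fix a smooth compactly supported function $\beta$ with $\beta(0)=1$. For $y\in M$ close to $\gamma(s)$, the variation $Y=\big(\beta(\cdot-s)(y-\gamma(s)),0\big)$ is admissible and $\gamma^Y$ passes through $y$. By \eqref{taylor}, $\Delta_{\lambda(t)}(\gamma,rY)\leqslant K|y-\gamma(s)|^2$ for $r\in[0,1]$, where $K$ does not depend on $t$ or $s$. We conclude by Theorem \ref{teo rigid}(ii).
\end{proof}

The last lemma of this section holds at every level.

\begin{lemma}\label{lemma corner}
A $t$--calibrated extremal $\gamma:\R\to M$ is either injective or periodic.
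\end{lemma}

\begin{proof}
Suppose $\gamma(s_1)=\gamma(s_2)=x$ with $s_1\neq s_2$, and set $q_i=\dot\gamma(s_i)$. The curve that follows $\gamma$ on $[s_1-\eps,s_1]$ and then on $[s_2,s_2+\eps]$ is $t$--calibrated. In a chart, replace it by the affine curve with the same endpoints and duration. The action decreases by
\[
\eps\Big(L(x,q_1)+L(x,q_2)-2L\Big(x,\frac{q_1+q_2}2\Big)\Big)+o(\eps).
\]
On the affine curve $S_v\leqslant\lambda(t)+o(1)$, by upper semicontinuity. So \eqref{domination} shows that the decrease is at most $o(\eps)$. Strict convexity gives $q_1=q_2$, and $\gamma$ is periodic.
\end{proof}

\section{Comparison Principle and convergence}\label{sez comparison}

We want to prove that $|J|=0$ when $n\leqslant3$. Since $S_u\geqslant V$, we always have $\lambda(t)\geqslant\max_{\{z=t\}}V$. We call the level $t$ \emph{slow} if equality holds, and \emph{fast} otherwise. In a fast level, the speed of an extremal of energy $\lambda(t)$ is bounded away from zero.

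Slow levels can be discarded in every dimension.

\begin{prop}\label{prop slow}
The set of slow levels is negligible.
\end{prop}

\begin{proof}
The slow levels are the values of $z$ on $X=\{x:V(x)=\lambda(z(x))\}$. For $\mu\in\R$ define the Lipschitz function
\[
\zeta_\mu(x)=\big|\{s\in J:\ s\leqslant z(x),\ \lambda(s)\leqslant\mu\}\big|.
\]
Almost everywhere, $D\zeta_\mu=Dz$ where $\lambda\circ z\leqslant\mu$, and $D\zeta_\mu=0$ elsewhere. In the first case $H(x,Du)$ and $H(x,Dv)$ are at most $\mu$. Since $H$ is uniformly convex in $p$ on compact sets, both $Du$ and $Dv$ then lie within a constant times $\sqrt{\mu-V}$ of the minimizer of $H(x,\cdot)$. Hence
\begin{equation}\label{zeta}
|D\zeta_\mu|\leqslant K\sqrt{(\mu-V)_+}\qquad\text{a.e. in }M,
\end{equation}
with $K$ independent of $\mu$. The right--hand side is continuous, so \eqref{zeta} can be integrated along any Lipschitz curve. Moreover, if $X'\subset X\cap\{V\leqslant\mu\}$, then $z(X')\subset\{\lambda\leqslant\mu\}$, and therefore
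\begin{equation}\label{osc}
|z(X')|\leqslant\osc_{X'}\zeta_\mu.
\end{equation}

Near a point where $DV\neq0$, choose a coordinate box $B$ whose first coordinate is $V$. Cut $B$ into $O(1/h)$ slabs $\{\mu-h\leqslant V\leqslant\mu\}$. By \eqref{zeta}, $\zeta_\mu$ is constant on the face $\{V=\mu\}$ of the corresponding slab, and its oscillation on the slab is $O(h^{3/2})$. Summing \eqref{osc} over the slabs gives $|z(X\cap B)|=O(h^{1/2})$. Thus $|z(X\cap B)|=0$, and countably many such boxes cover $\{DV\neq0\}$.

We now apply Lemma \ref{lemma Morse} to $A=\{DV=0\}$, with $\ell=2n$. The derivatives of $V$ along finitely many vector fields spanning $TM$ vanish on $A$. So $|DV(y)|\leqslant K_i|x-y|^{2n}$ for $x\in A_i$ and $y\in B_i$. Parametrize $B_i$ by a ball and cut the latter into $O(h^{-n})$ convex pieces of diameter at most $h$. On a piece $B$ meeting $A_i$, the oscillation of $V$ is $O(h^{2n+1})$. With $\mu=\sup_BV$, we deduce from \eqref{zeta} and \eqref{osc} that $|z(X\cap B)|=O(h^{n+3/2})$. Summing over these pieces and letting $h\to0$, we find $|z(X\cap A_i)|=0$.
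\end{proof}

To classify the remaining levels we use a fact about real functions, related to the Denjoy--Young--Saks theorem. It is proved in Appendix \ref{appendix}.

\begin{lemma}\label{lemma alternative}
Let $\lambda$ be a bounded upper semicontinuous function on a compact interval $J$. Almost every $t\in J$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] condition \eqref{cone} holds for some $C\geqslant0$ and $\delta>0$;
\item[(b)] there are peaks $t_j$ of width $\delta_j\to0$ such that $|t-t_j|\leqslant\delta_j$.
\end{itemize}
\end{lemma}

Given the results of Section \ref{sez Aubry}, levels of type (a) can be handled as in the proof of \cite[Theorem 1.1]{FFR}.

\begin{prop}\label{prop a}
If $n\leqslant3$, the set of fast levels satisfying {\rm(a)} is negligible.
\end{prop}

\begin{proof}
Fix countably many smooth compact discs $\Sigma$ of dimension $n-1$ such that every nonconstant curve meets one of them at an interior time. Pieces of rational coordinate hyperplanes in a finite atlas will do.

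Let $t$ be a fast level satisfying (a). Theorems \ref{teo Aubry} and \ref{teo rigid} provide a $t$--calibrated extremal $\gamma$, which is nonconstant. Hence $x=\gamma(s)$ belongs to some $\Sigma$ for an interior time $s$. We use the variations from the proof of Corollary \ref{cor peak}, with $\beta$ of small support. Theorem \ref{teo rigid}(ii) yields
\begin{equation}\label{quadratic}
|z(y)-z(x)|\leqslant K|y-x|^2
\end{equation}
for $y$ near $x$, and hence for all $y\in M$ after enlarging $K$. For each $\Sigma$ and each integer $K$, the points $x\in\Sigma$ satisfying \eqref{quadratic} for all $y$ have negligible image under $z$, by Lemma \ref{lemma Ferry}.
\end{proof}

Levels of type (b) require a different argument. Its last step is in the spirit of the link, studied by Arnaud \cite{Ar}, between neutral Jacobi fields and the regularity of weak KAM solutions.

\begin{prop}\label{prop b}
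If $n\leqslant3$, the set of fast levels satisfying {\rm(b)} is negligible.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the set of fast levels that satisfy (b) and at which the monotone function $t\mapsto\vol\{z\leqslant t\}$ is differentiable. We will show that $\mathcal T$ is at most countable.

Fix $t\in\mathcal T$, and let $t_j$ and $\delta_j\leqslant1$ be as in (b). By differentiability, there is $K_t$ such that
\begin{equation}\label{volume}
\vol\{|z-t_j|<\delta_j\}\leqslant\vol\{|z-t|\leqslant2\delta_j\}\leqslant K_t\,\delta_j\qquad\text{for all }j.
\end{equation}
We have $\lambda(t_j)\geqslant\lambda(t)$, so $\lambda(t_j)\to\lambda(t)$ by upper semicontinuity. Let $\gamma_j$ be the extremal given by Corollary \ref{cor peak} at the peak $t_j$. Along a subsequence, $\gamma_j$ converges in $C^2_{\rm loc}(\R)$ to an extremal $\gamma_t$ of energy $\lambda(t)$. It is $t$--calibrated, and its speed is bounded away from zero. For each $t\in\mathcal T$ we fix such a subsequence and its limit.

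\smallskip
\emph{Step 1: $n=3$ and $\gamma_t$ is periodic.}
Let $I$ be a compact interval on which $\gamma_t$ is injective, and let $\ell$ be the length of $\gamma_t(I)$. For large $j$, the $c_0\sqrt{\delta_j}$--neighborhood of $\gamma_j(I)$ has volume at least $c_1\ell\,\delta_j^{(n-1)/2}$, where $c_1>0$ does not depend on $I$. By Corollary \ref{cor peak} and \eqref{volume},
\[
c_1\ell\,\delta_j^{(n-1)/2}\leqslant K_t\,\delta_j\qquad\text{for large }j.
\]
This is absurd if $n\leqslant2$, so $\mathcal T$ is empty in that case. If $n=3$, it bounds $\ell$. Then $\gamma_t$ is not injective on $\R$, and it is periodic by Lemma \ref{lemma corner}. Let $P_t$ be its minimal period. Being calibrated, $\gamma_t$ has zero $\LL_{\lambda(t)}$--action over a period.

\smallskip
\emph{Step 2: a neutral periodic variation.}
Assume from now on that $\mathcal T$ is uncountable. The map $t\mapsto(\gamma_t(0),\dot\gamma_t(0),P_t)$ is injective on $\mathcal T$, so some point of its image is not isolated. Let $t$ be the corresponding level, and write $\gamma=\gamma_t$, $P=P_t$ and $\mu=\lambda(t)$. Then there are periodic extremals $\gamma^i$, lying in other levels of $z$, such that $\gamma^i\to\gamma$ in $C^2_{\rm loc}$. Their periods $P^i$ and energies $\mu^i$ tend to $P$ and $\mu$, and each has zero $\LL_{\mu^i}$--action over a period. After small time shifts, we may assume that $\gamma^i(0)-\gamma(0)$ is orthogonal to $\dot\gamma(0)$. Set
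\[
\theta^i=\frac{P^i}P-1,\qquad\eta^i(s)=\gamma^i\big((1+\theta^i)s\big)-\gamma(s),\qquad Y^i=(\eta^i,\theta^i).
\]
Then $Y^i$ is a $P$--periodic variation, $\gamma^{Y^i}=\gamma^i$, and $\rho_i=\|Y^i\|$ is positive and tends to $0$. The Euler--Lagrange equation gives $\|\ddot\eta^i\|_\infty=O(\rho_i)$. Along a subsequence, $Y^i/\rho_i$ therefore converges in norm to a periodic pair $Y=(\eta,\theta)$ with $\|Y\|=1$. Here $\theta$ is constant, $\eta$ is tangent to $M$ along $\gamma$, and $\eta(0)\perp\dot\gamma(0)$.

The $\LL_{\mu^i}$--action of $\gamma^{rY^i}$ over a period is
\[
f_i(r)=\Delta_\mu(\gamma,rY^i)+(\mu^i-\mu)P(1+r\theta^i).
\]
We have $f_i(1)=0$, which gives $\mu^i-\mu=O(\rho_i^2)$ by \eqref{taylor}. We also have $f_i'(1)=0$, because $\gamma^i$ is a closed extremal of energy $\mu^i$. Hence
\[
0=2Q^{\rm per}_\gamma(Y^i)+O(\rho_i^3)+(\mu^i-\mu)P\theta^i=2Q^{\rm per}_\gamma(Y^i)+O(\rho_i^3).
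\]
Dividing by $\rho_i^2$, we obtain $Q^{\rm per}_\gamma(Y)=0$.

Suppose that $\eta=a\dot\gamma$ for some real function $a$, which is then $C^1$ and periodic with $a(0)=0$. By \eqref{tangential} we get $\dot a\equiv\theta$. This forces $\theta=0$ and $a\equiv0$, contradicting $\|Y\|=1$. So there is $s_0$ such that $\dot\gamma(s_0)$ and $\eta(s_0)$ are linearly independent.

\smallskip
\emph{Step 3: cutting off.}
Let $\chi$ be smooth, compactly supported and equal to $1$ on $[-1,1]$, and set $\chi_R(s)=\chi(s/R)$. Then
\[
Q_\gamma(\chi_RY)=\int_\R\big(\chi_R^2\,b_0+\chi_R\dot\chi_R\,b_1+\dot\chi_R^2\,b_2\big)\dd s,
\]
where the functions $b_l$ are continuous, $P$--periodic and independent of $R$. By Step 2, $b_0$ has zero mean. An integration by parts turns the first term into one of the same form as the second. In a term of that form, the mean of the periodic factor contributes nothing, since $\int\chi_R\dot\chi_R=0$. The rest is $O(1/R)$, by another integration by parts. The third term is $O(1/R)$ as well. Hence
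\begin{equation}\label{neutral}
Q_\gamma(\chi_RY)\to0\qquad\text{as }R\to+\infty.
\end{equation}

\smallskip
\emph{Step 4: the tubes are too wide.}
We return to the extremals $\gamma_j\to\gamma$ attached to the level $t$. Complete $\dot\gamma(s_0)$ and $\eta(s_0)$ to a basis of $T_{\gamma(s_0)}M$ by a vector $\nu$. By the inverse function theorem, there are a compact interval $I$ around $s_0$ and $r_0>0$ such that, for large $j$, the maps
\[
\Psi_j(s,\rho,\kappa)=\pi\big(\gamma_j(s)+\rho\,\eta(s)+\kappa\,\nu\big)
\]
are injective on $I\times[-r_0,r_0]^2$, with Jacobian bounded below by a fixed positive constant. Let $\beta$ be smooth, compactly supported and equal to $1$ on $I$. Choose $c_2>0$ such that $c_2^2\,Q_{\gamma_j}(\beta\nu,0)\leqslant1/16$ for all $j$.

Let $\Lambda>0$ be arbitrary. By \eqref{neutral}, we can fix $R$ such that $\chi_R=1$ on $I$ and $Q_{\gamma_j}(\chi_RY)\leqslant1/(8\Lambda^2)$ for large $j$. Consider the variations
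\[
Z=\rho\,\chi_RY+\kappa\,(\beta\nu,0),\qquad|\rho|\leqslant\Lambda\sqrt{\delta_j},\quad|\kappa|\leqslant c_2\sqrt{\delta_j}.
\]
The form $Q_{\gamma_j}$ is nonnegative by Theorem \ref{teo rigid}(i), so
\[
Q_{\gamma_j}(Z)\leqslant2\rho^2Q_{\gamma_j}(\chi_RY)+2\kappa^2Q_{\gamma_j}(\beta\nu,0)\leqslant\frac38\,\delta_j.
\]
The remainder in \eqref{taylor} is $O(\delta_j^{3/2})$. Hence, for large $j$, all these variations are admissible and satisfy $\Delta_{\lambda(t_j)}(\gamma_j,Z)<\delta_j/2$. The family is stable under multiplication by $r\in[0,1]$, so Theorem \ref{teo rigid}(ii) applies. It shows that $\{|z-t_j|<\delta_j\}$ contains all the corresponding points $\Psi_j(s,\rho,\kappa)$ with $s\in I$. These points fill a volume of at least $c_3\Lambda\delta_j$, where $c_3>0$ does not depend on $\Lambda$. For $\Lambda>K_t/c_3$, this contradicts \eqref{volume}.
\end{proof}

We can now state the Comparison Principle.

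\begin{theorem}\label{teo comparison}
Let $H$ be a smooth Tonelli Hamiltonian on a closed connected manifold of dimension $n\leqslant3$. Then any two balanced functions differ by a constant.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma alternative} and Propositions \ref{prop slow}, \ref{prop a} and \ref{prop b}, the interval $J=(u-v)(M)$ is negligible. It is therefore a point.
\end{proof}

Combining this with Proposition \ref{prop balanced}, we obtain our main result.

\begin{theorem}\label{teo convergence}
Let $H$ be a smooth Tonelli Hamiltonian on a closed connected manifold of dimension $n\leqslant3$. As $k\to+\infty$, the normalized minimizers $u_k$ of \eqref{functional}, and in particular those of Evans' functionals \eqref{evans}, converge uniformly to the unique balanced function with zero mean.
\end{theorem}

\begin{remark}
Definition \ref{def balanced} involves neither $\Phi$ nor the density $\mathrm dx$, and it is unchanged if a constant is added to $H$. Up to an additive constant, the limit is thus the same for every choice of density. It is also the same for the exponential scheme and for the power scheme $\int(H+K)^k\dd x$ with $H+K\geqslant0$, mentioned in \cite{TY}.
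\end{remark}

\section{Examples}\label{sez examples}

\subsection{$p$--harmonic maps into the circle}
Let $M$ carry a smooth Riemannian metric, and let $\omega$ be a smooth closed $1$--form. When $\omega$ has integer periods, the minimizers of $\int_M|\omega+Dw|^p$ describe the $p$--harmonic maps from $M$ to the circle in a given homotopy class. Daskalopoulos and Uhlenbeck \cite{DU} construct $\infty$--harmonic maps as their limits along subsequences, and raise the question of uniqueness. Theorem \ref{teo convergence} applies to the Hamiltonian $H(x,\cdot)=|\omega(x)+\cdot\,|^2$, with $\Phi(s)=s$, $k=p/2$ and the normalized Riemannian volume. It gives the following.

\begin{cor}
On a closed connected Riemannian manifold of dimension at most three, the minimizers with zero mean of $\int_M|\omega+Dw|^p$ converge uniformly as $p\to+\infty$.
\end{cor}

\subsection{Divergence in higher dimension}\label{sez divergence}
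We now take $M=\T^n$ with the Lebesgue measure, and consider Hamiltonians of finite smoothness. The example rests on the phenomenon discovered by Whitney \cite{Wh}, which also underlies Mather's examples of large quotient Aubry sets \cite{Ma04}. We need the following sharp form, see \cite{BS,No}. A construction is recalled in Appendix \ref{appendix}.

\begin{lemma}\label{lemma arc}
Let $n\geqslant2$ and $n-1<q<n$. There are a compact connected set $\Gamma\subset\T^n$ of zero volume, points $x_0,x_1\in\Gamma$ and a function $f:\Gamma\to\R$ such that $f(x_0)=0$, $f(x_1)=1$ and $|f(x)-f(y)|\leqslant K\operatorname{dist}(x,y)^q$ on $\Gamma$.
\end{lemma}

\begin{theorem}\label{teo divergence}
Let $n\geqslant4$ and $\alpha\in(0,1)$. There is a Tonelli Hamiltonian
\[
H(x,p)=|p+A(x)|^2-g(x)
\]
of class $C^{n-2,\alpha}$ on $\T^n\times\R^n$ for which the normalized minimizers $u_k$, $k\in\mathbb N$, of \eqref{evans} do not converge.
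\end{theorem}

\begin{proof}
Apply Lemma \ref{lemma arc} with $q=n-1+\alpha$, and let $d=\operatorname{dist}(\cdot,\Gamma)$. Whitney's extension \cite[Chapter VI]{St} gives $F\in C^1(\T^n)$, smooth outside $\Gamma$, such that $F=f$ and $DF=0$ on $\Gamma$, and $|D^lF|\leqslant K_ld^{\,q-l}$ outside $\Gamma$ for $l\geqslant1$. Let $g$ be a multiple of the $(2q-2)$--th power of the regularized distance to $\Gamma$, large enough that
\[
|DF|^2\leqslant g/2.
\]
We look for $A$ in the form $A=\vartheta\,DF$. Here $\vartheta=\Theta(\log g)$ outside $\Gamma$, $\vartheta=0$ on $\Gamma$, and $\Theta:\R\to[0,1]$ is smooth with all derivatives bounded. Outside $\Gamma$, the derivatives of order $l$ of $A$ and $g$ are $O(d^{\,q-1-l})$. Both functions are therefore of class $C^{n-2,\alpha}$.

For every $\Theta$ we have $H(\cdot,0)\leqslant0$, so $I_k[u_k]\leqslant1$. As in Proposition \ref{prop balanced}, all the minimizers $u_k$ with $k\geqslant n+1$ lie in a compact subset of $C(\T^n)$ that does not depend on $\Theta$.

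Fix $\iota\in\{0,1\}$ and $h>0$. We claim that there are arbitrarily large integers $k$, and corresponding numbers $h'\in(0,h)$, such that
\begin{equation}\label{claim}
\vartheta=\iota\ \text{ on }\{h'\leqslant g\leqslant h\}\quad\Longrightarrow\quad|u_k(x_1)-u_k(x_0)+\iota|\leqslant\frac14.
\end{equation}
Assume the premise. Subtracting $\int e^{-kg}$ from both sides of $I_k[u_k]\leqslant I_k[-\iota F]$, we get
\[
\int_{\T^n}e^{-kg}\big(e^{k|Du_k+A|^2}-1\big)\dd x\leqslant\int_{\{\vartheta\neq\iota\}}e^{-kg/2}\dd x\leqslant e^{-kh/2}+\vol\{g<h'\}.
\]
Let $O$ be the connected component of $\{g<h/4\}$ containing $\Gamma$, and let $\psi=u_k+\iota F$. On $O$, the vectors $D\psi$ and $Du_k+A$ differ only where $g<h'$, and by a bounded amount. Hence
\[
\int_O|D\psi|^2\dd x\leqslant2e^{-kh/4}+\big(2e^{kh/4}+K\big)\vol\{g<h'\},
\]
with $K$ independent of $k$, $h'$ and $\Theta$. Since $\Gamma$ has zero volume, the right--hand side can be made as small as we wish by choosing first $k$ and then $h'$. The functions $\psi$ range in a fixed compact subset of $C(\T^n)$, and $O$ is open and connected. So $|\psi(x_1)-\psi(x_0)|\leqslant1/4$ once this integral is small enough. This proves the claim.

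We apply the claim repeatedly, starting from $h_1=1$. At step $j$ we take $h=h_j$ and $\iota_j\in\{0,1\}$ with the parity of $j$. We obtain $k_j>k_{j-1}$ and $h_j'$, and we set $h_{j+1}=h_j'/e$. The intervals $[\log h_j',\log h_j]$ are separated by gaps of length one, so we can choose $\Theta$ equal to $\iota_j$ on the $j$--th interval. By \eqref{claim}, the difference $u_{k_j}(x_1)-u_{k_j}(x_0)$ is at least $-1/4$ for even $j$ and at most $-3/4$ for odd $j$.
\end{proof}

\appendix
\section{}\label{appendix}

Here we prove Lemmas \ref{lemma alternative} and \ref{lemma arc}.

\begin{proof}[Proof of Lemma \ref{lemma alternative}]
The points where (b) fails form a countable union of sets $E$ of the following kind. The diameter of $E$ is at most some $r>0$, and no peak of width $\delta\leqslant r$ lies within distance $\delta$ of a point of $E$. It suffices to prove (a) at almost every point of such a set.

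Let $a<b$ belong to $E$. If $\lambda$ attained its maximum over $[a,b]$ at an interior point $s$, then $s$ would be a peak of width $\delta=\min\{s-a,b-s\}$, at distance $\delta$ from $a$ or $b$. Therefore
\begin{equation}\label{quasiconvex}
\lambda(s)<\max\{\lambda(a),\lambda(b)\}\qquad\text{for all }s\in(a,b).
\end{equation}
Let $E^+$ be the set of $b\in E$ such that $\lambda(a)\leqslant\lambda(b)$ for some $a\in E$ with $a<b$. By \eqref{quasiconvex}, $\lambda$ is increasing on $E^+$. By definition, it is decreasing on $E^-=E\setminus E^+$.

On the interval $(\inf E^+,\sup E^+)$ define
\[
\bar\lambda(s)=\inf\{\lambda(b):b\in E^+,\ b\geqslant s\}.
\]
This function is nondecreasing and agrees with $\lambda$ on $E^+$. Moreover $\lambda\leqslant\bar\lambda$, by \eqref{quasiconvex}. So (a) holds at every point of $E^+$ where $\bar\lambda$ is differentiable, hence almost everywhere in $E^+$. The set $E^-$ is treated symmetrically.
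\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma arc}]
Set $m=3^n$, $\kappa=m^{-1/q}<1/3$ and $\mathbf 1=(1,\dots,1)$. List the $m$ subcubes of side $1/3$ of $[0,1]^n$ in Peano's order. Consecutive cubes share a face. Each cube has an entry vertex and an opposite exit vertex, and its exit is the entry of the next cube. The first entry is $0$ and the last exit is $\mathbf 1$. Such an order is built by induction on $n$, by running through three layers forwards, backwards and forwards.

In each coordinate, replace the three thirds of $[0,1]$ by intervals of length $\kappa$, placed at the left end, the center and the right end. This gives disjoint cubes $Q_1,\dots,Q_m$. Join the exit of $Q_i$ to the entry of $Q_{i+1}$ by a segment $\Sigma_i$, which is parallel to a coordinate axis. Nonconsecutive members of the list $Q_1,\Sigma_1,Q_2,\dots,Q_m$ are disjoint. Let $\sigma_i$ be a similarity from $[0,1]^n$ onto $Q_i$ that sends $0$ to the entry and $\mathbf 1$ to the exit. Define a compact set $\Gamma$ and a function $f:\Gamma\to[0,1]$ by
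\[
\Gamma=\bigcup_i\sigma_i(\Gamma)\cup\bigcup_i\Sigma_i,\qquad f(\sigma_i(x))=\frac{i-1+f(x)}m,\qquad f=\frac im\ \text{ on }\Sigma_i.
\]
The set $\Gamma$ is a decreasing intersection of connected compact sets. It has zero volume because $m\kappa^n<1$. Also $f(0)=0$ and $f(\mathbf 1)=1$.

The ratio $R(x,y)=|f(x)-f(y)|/|x-y|^q$ is invariant under the maps $\sigma_i$. To bound $R(x,0)$, we may thus assume $x\notin Q_1$, and then $R(x,0)\leqslant\kappa^{-q}$. The same bound holds for $R(x,\mathbf 1)$. For a general pair, we may assume that $x$ and $y$ do not lie in a common $Q_i$. If they lie in disjoint members of the list, their distance is bounded below. If they lie on one segment, then $R(x,y)=0$. Otherwise, say, $x\in Q_i$ and $y$ lies on a segment with endpoint $e\in Q_i$. Then $f(y)=f(e)$ and $|x-y|\geqslant|x-e|$, so $R(x,y)\leqslant R(x,e)\leqslant\kappa^{-q}$. Hence $R$ is bounded. It remains to scale $\Gamma$ by $1/4$ and project it to $\T^n$.
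\end{proof}

\end{document}
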